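\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bj}{\mathbf j}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Sym}{\mathrm{Sym}_8}

\title[Momentum limits for point scatterers]{Classification of the momentum quantum limits of arithmetic toral point scatterers}
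\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quantum limits, in the momentum representation, of the new eigenfunctions of a point scatterer on the square torus $\R^2/2\pi\Z^2$. They are exactly the probability measures on the circle that are invariant under the symmetries of the square, and each of them occurs together with equidistribution in position. The result is unconditional, and it holds both for a fixed self-adjoint extension and in the strong coupling limit. The proof assembles clusters of sums of two squares with prescribed lattice point directions, one member at a time, using a pair correlation estimate for almost primes that saves more than any power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Which measures on phase space describe high energy eigenfunctions? Quantum ergodicity answers this for almost all eigenfunctions of a system, but it leaves open what can happen along sparse subsequences. The exceptional limits, or scars, have been constructed in several quantum ergodic models. A complete list of them is much harder to obtain.

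The Laplacian on the square torus, perturbed by a delta potential, is a natural model in which to ask for such a list. Its new eigenfunctions are quantum ergodic \cite{RU,KU14}, and Kurlberg and Rosenzweig \cite{KR} discovered that they nevertheless scar. In this paper we find all of their limits in the momentum representation.

\subsection{Toral point scatterers}
Let $\T^2=\R^2/2\pi\Z^2$, place the scatterer at the origin, and let $r(n)$ be the number of $\xi\in\Z^2$ with $|\xi|^2=n$. The \emph{new} eigenvalues are the solutions $\lambda$ of
\begin{equation}\label{eq:spec}
\sum_{n\ge0}r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big)=F(\lambda),
\end{equation}
and the corresponding eigenfunctions are
\begin{equation}\label{eq:green}
g_\lambda(x)=\sum_{\xi\in\Z^2}\widehat g_\lambda(\xi)e^{i\xi\cdot x},\qquad
\widehat g_\lambda(\xi)=\frac1{|\xi|^2-\lambda}\Big(\sum_{n\ge 0}\frac{r(n)}{(n-\lambda)^2}\Big)^{-1/2}.
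\end{equation}
We normalize $dx$ to have mass one. The function $F$ specifies the coupling. It is constant for a fixed self-adjoint extension (\emph{weak coupling}), and it has size $\log\lambda$ in the \emph{strong coupling} limit; see \S\ref{sec:model}. We assume only that, for large $\lambda$,
\begin{equation}\label{eq:F}
F\text{ is real, continuous between consecutive integers, and }|F(\lambda)|\le(\log\lambda)^{O(1)}.
\end{equation}

A \emph{quantum limit} is a probability measure $\mathfrak m$ on $\T^2\times\mathbb S^1$ such that
$\langle\Op(a)g_\lambda,g_\lambda\rangle\to\int a\,d\mathfrak m$
for all smooth $a$, along some sequence of new eigenvalues tending to infinity. Its projection to $\mathbb S^1$ is a \emph{momentum quantum limit}. Let $\Sym$ be the symmetry group of the square. Since $\widehat g_\lambda(\xi)$ depends only on $|\xi|$, momentum quantum limits are $\Sym$-invariant. We show that there is no other restriction.

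\begin{thm}\label{thm:main}
Assume \eqref{eq:F}. For every $\Sym$-invariant probability measure $\mu$ on $\mathbb S^1$, the measure $dx\otimes\mu$ is a quantum limit. In particular, in both the weak and the strong coupling limit, the momentum quantum limits are exactly the $\Sym$-invariant probability measures on $\mathbb S^1$.
\end{thm}

The eigenfunctions that we construct divide their mass among many circles of lattice points, and we prescribe both the shares and the directions. For $r(n)>0$ let $\mu_n$ be the uniform probability measure on $\{\xi/|\xi|:|\xi|^2=n\}$. For $\theta\in[0,\pi/4]$ let $\delta^{\rm sym}_\theta$ be the uniform probability measure on the $\Sym$-orbit of $e^{i\theta}$.

\begin{thm}\label{thm:cluster}
Assume \eqref{eq:F}. Let $k\ge1$ and $\theta_0,\dots,\theta_k\in[0,\pi/4]$, and let $t_0,\dots,t_k>0$ have sum one, with $t_0=t_1$. There are a sequence of new eigenvalues $\lambda\to\infty$ and, for each of them, distinct integers $n_0,\dots,n_k$, such that for $0\le i\le k$
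\[
\sum_{|\xi|^2=n_i}|\widehat g_\lambda(\xi)|^2\to t_i,\qquad \mu_{n_i}\to\delta^{\rm sym}_{\theta_i},\qquad r(n_i)\to\infty .
\]
\end{thm}

The condition $t_0=t_1$ costs nothing in the application to Theorem \ref{thm:main}, because the angles need not be distinct.

\subsection{Discussion}
Point scatterers entered quantum chaos through the work of \v Seba \cite{Seba}, and the strong coupling limit is due to Shigehara \cite{Shig}. The momentum scars of \cite{KR} have about half of their mass, or more, on finitely many atoms.

The closest earlier work is that of Kurlberg, Lester and Rosenzweig \cite{KLR}. They proved, in both couplings, that every weak limit of the measures $\mu_n$ is a momentum quantum limit. These ``attainable'' measures form a proper, non-convex subset of the invariant measures \cite{KW}. For strong coupling they also obtained certain combinations of two measures $\mu_n$, the second of which is only partly under control. They concluded that all invariant measures occur for strong coupling, assuming a hypothesis of twin prime type for Gaussian primes in narrow sectors. Unconditionally, they obtained all invariant measures from the functions \eqref{eq:green} when $\lambda$ is not required to be an eigenvalue. Theorem \ref{thm:main} removes the hypothesis. It also covers every fixed self-adjoint extension, a case to which the conditional result did not apply.

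The main obstacle is arithmetic. If the lattice points on $|\xi|^2=n$ are to lie near one orbit of directions, then the angles of all the split prime factors of $n$ must be controlled, and such $n$ are about as rare as primes. Theorem \ref{thm:cluster} needs $k+1$ of them, of different kinds, in positions that balance \eqref{eq:spec}. This looks like a prime tuples problem. The sieve of Maynard \cite{May}, which was used in \cite{KR}, does not suffice, since it does not say which members of a tuple are prime.

We do not classify the quantum limits that are non-uniform in position, which exist by \cite{KR}. Our sequences of eigenvalues are also sparse, and we make no attempt to count them.

\subsection{Quantum limits for some other models}
Jakobson \cite{Jak} described the position limits for the unperturbed square torus. On the round sphere every invariant measure is a quantum limit \cite{JZ}, and Verdasco \cite{Ver} has shown that all of them survive the addition of point scatterers. For diophantine rectangular tori with a weakly coupled scatterer, the limits along a full density subsequence were determined in \cite{KU17}. None of these systems is quantum ergodic in the way that ours is.

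For chaotic systems the known results restrict localization. For instance, quantum limits on compact hyperbolic surfaces have positive entropy \cite{Ana} and full support \cite{DJ}, and at most half of a quantum limit of a cat map can be atomic \cite{FN}. By Theorem \ref{thm:main}, quantum ergodicity for the point scatterer comes with no restriction at all on the momentum distribution, apart from symmetry.

\subsection{Outline of the proofs}
As in \cite{KR,KLR}, we make $r(n_i)$ very large, so that a few terms dominate \eqref{eq:spec}. Following \cite{KLR}, we do this with many prime factors of small angle. Our new step is an induction that needs only \emph{pair} correlations, however large $k$ is.

Suppose that we have a cluster $m+h_0,\dots,m+h_{j-1}$ whose contribution to \eqref{eq:spec} vanishes at $m+\rho$. Multiplying the cluster by a prime $a$ of small angle preserves its directions and its shares of the mass. If the multiplicities are large enough, the cluster still dominates for a huge number of choices of $a$. Each choice gives a chance to find the next member $am+h$, with $h$ near $a\rho$. A second moment estimate shows that one of these attempts succeeds for almost every $m$ (Proposition \ref{prop:add}). The new member has a much smaller multiplicity than its predecessors, but one that is still large enough to continue.

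The second moment requires a correlation estimate for almost primes along two linear forms (Proposition \ref{prop:pair}). Both the coefficients of the forms and the saving must exceed every power of $\log X$. We prove this estimate with a dilation graph. Such graphs were developed by Tao \cite{Tao}, Helfgott and Radziwi\l\l\ \cite{HR} and Pilatte \cite{Pil}. From the recent preprint \cite{OAI} we take the idea of padding each vertex with long lists of prime divisors, and of comparing the graph with an operator in which the primes are independent. The reduction to a shifted correlation by Cauchy--Schwarz also appears there; see \cite{Wal} for another application of that work. The estimates of \cite{OAI} concern fixed powers of $\log X$, so we do not quote them, and we give a complete proof. In place of the memory expansion of \cite{OAI} we use a short argument with influences of functions on a product space (Lemma \ref{lem:influence}). The major arcs are treated by the method of Matom\"aki and Radziwi\l\l\ \cite{MR}.

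Section \ref{sec:background} collects the results that we quote. Section \ref{sec:aux} contains the arithmetic, and Theorems \ref{thm:cluster} and \ref{thm:main} are proved in Sections \ref{sec:cluster} and \ref{sec:main}.

\section{Background}\label{sec:background}

\subsection{Point scatterers on the flat torus}\label{sec:model}
We refer to \cite{RU,KU14} for the construction of the model. Observables are quantized by
\[
\Op(a)g(x)=\sum_\xi a(x,\xi/|\xi|)\,\widehat g(\xi)e^{i\xi\cdot x};
\]
the convention at $\xi=0$ does not affect the limits. Gauss's estimate $\sum_{n\le x}r(n)=\pi x+O(1+x^{1/2})$ and partial summation give
\begin{equation}\label{eq:far}
\sum_{|n-\lambda|>H}r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big)\ll\log\lambda
\qquad(\lambda^{1/2}\le H\le\lambda/2).
\end{equation}
In the strong coupling limit of \cite{KR}, $F(\lambda)$ is the part of the series in \eqref{eq:spec} with $|n-n_+|\ge n_+^{\eta_0}$, possibly plus a constant. Here $n_+=\lambda+O(\lambda^{1/4})$ is the first sum of two squares after $\lambda$, and $\eta_0\in(1/2,1)$ is fixed. The same partial summation shows that \eqref{eq:F} holds. The slightly different truncation of \cite{KLR} is covered by Remark \ref{rem:KLR}.

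\subsection{Number theoretic background}
Throughout, $X$ is large, $L=\log X$, $\ell=\log L$, and
\[
K=\lfloor\ell^{2/3}\rfloor,\quad J=\lfloor L^{1/10}\rfloor,\quad W=e^{\ell^{4/3}},\quad Z=e^{\ell^{3/2}},\quad P_*=e^{\ell^2},\quad P=e^{\ell^3}.
\]
Each term of the list
\[
L,\quad W,\quad Z,\quad J^K,\quad P_*,\quad P,\quad e^J
\]
eventually exceeds every fixed power of the preceding term, and $\ell^{O(K)}=L^{o(1)}$. We write $A\lesssim B$ for $|A|\le W^{O(1)}B$. As usual $e(x)=e^{2\pi ix}$, $\tau$ is the divisor function, and $c_d(n)$ is the Ramanujan sum.

A prime $p\equiv1\pmod4$ equals $a^2+b^2$ with $0<b<a$, and we put $\theta_p=\arctan(b/a)$. Any condition on $\theta_p$ includes the requirement $p\equiv1\pmod 4$. We call $p$ \emph{narrow} if $\theta_p\le\ell^{-2}$. If $n$ is a product of $\nu$ distinct primes $p\equiv1\pmod4$, then $r(n)=2^{\nu+2}$, and the lattice points on $|\xi|^2=n$ have arguments $\sum_{p\mid n}\pm\theta_p$ modulo $\pi/2$.

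By the Landau--Page theorem there is $c_1>0$ such that, for every $Y\ge3$, the $L$-functions of the real primitive characters of conductor at most $Y$ have altogether at most one zero in $[1-c_1/\log Y,1]$. Call $X$ \emph{admissible} if they have no zero in $[1-c_1/(2\log Y),1]$ when $Y=4P_*$. There are arbitrarily large admissible $X$. Indeed, if some $Y$ fails because of a zero $\beta$, then the larger number $Y'$ defined by $1-\beta=3c_1/(4\log Y')$ does not fail. \emph{From now on $X$ is admissible.}

For a character $\chi$ modulo $q$, let $\epsilon_\chi=1$ if $\chi(n)=1$ for all $n\equiv1\pmod4$ coprime to $q$, and let $\epsilon_\chi=0$ otherwise.

\begin{lem}\label{lem:primes}
Let $I\subset[0,\pi/4]$ be an interval of length $\ell^{-2}$.
\begin{enumerate}
\item If $\eta>0$ is fixed and $Y\ge\exp(\ell^\eta)$, there are $\asymp Y/(\ell^2\log Y)$ primes $p\in[Y,3Y/2]$ with $\theta_p\in I$.
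\item If $q\le P_*$, $|t|\le X^2$ and $X^{1/20}\le Y\le X^2$, then
\[
\frac{\pi}{2|I|}\sum_{p\le Y,\ \theta_p\in I}\chi(p)p^{it}\log p=\epsilon_\chi\frac{Y^{1+it}}{1+it}+O\big(Ye^{-L^{1/4}}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the prime number theorem in sectors with error term $O(Ye^{-c\sqrt{\log Y}})$, due to Kubilius \cite{Kub}.

For (2), consider the Hecke character $\alpha\mapsto\chi(|\alpha|^2)(\alpha/|\alpha|)^{4m}$ of $\Z[i]$. By Coleman's theorem \cite[Theorem 2]{Col}, its $L$-function has no zero $\sigma+i\gamma$ with
\[
\sigma\ge1-\frac c{\log 2q+(\log V)^{2/3}(\log\log V)^{1/3}},\qquad V=|\gamma|+|m|+100,
\]
except possibly a real zero when $m=0$ and the character is real. Such a zero belongs to a real Dirichlet character of conductor at most $4q$, so by admissibility it is at most $1-c/\ell^2$. For $|m|\le\exp(L^{0.27})$, the truncated explicit formula therefore gives
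\[
\sum_{p\le Y,\ p\equiv1\,(4)}2\cos(4m\theta_p)\chi(p)p^{it}\log p=\one_{m=0}\,\epsilon_\chi\frac{Y^{1+it}}{1+it}+O\big(Ye^{-L^{0.3}}\big).
\]
Now approximate $\one_I$ from above and below by trigonometric polynomials of degree at most $\exp(L^{0.27})$. The difference between the two approximations is controlled by the case $q=1$, $t=0$.
\end{proof}

\subsection{Sieve and Dirichlet polynomial results}
We use the fundamental lemma of the sieve \cite[Chapter 6]{FI} in the following form. Remove from $Y\ge X^{1/2}$ consecutive integers $\omega_p\le\min(2,p-1)$ residue classes modulo each prime $p\le P^2$. Then the number of integers that remain is
\begin{equation}\label{eq:FL}
Y\prod_{p\le P^2}\Big(1-\frac{\omega_p}p\Big)\big(1+O(e^{-\sqrt L})\big).
\end{equation}

We also need three standard bounds; see \cite[Lemmas 6, 8 and 9]{MR} and \cite[Chapter 9]{IK}. Let $T\ge10$ and let $\cT\subset[-T,T]$ be $1$-separated. Then
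\begin{align}
\int_{-T}^T\Big|\sum_{n\le N}a_nn^{-it}\Big|^2dt&\ll(T+N)\sum|a_n|^2,\label{eq:MV}\\
\sum_{t\in\cT}\Big|\sum_{n\le N}a_nn^{-it}\Big|^2&\ll(N+|\cT|\sqrt T)\log T\sum|a_n|^2.\label{eq:HM}
\end{align}
If $|a_p|\le1$ and $|\sum_{Y\le p\le2Y}a_pp^{-1-it}|\ge V^{-1}$ for all $t\in\cT$, then
\begin{equation}\label{eq:LV}
|\cT|\ll T^{2\log V/\log Y}\,V^2\exp\Big(2\frac{\log T}{\log Y}\log\log T\Big).
\end{equation}

\section{Auxiliary results}\label{sec:aux}

Of the results in this section, only Proposition \ref{prop:add} is used later.

\subsection{A family of almost primes}\label{sec:family}
By Lemma \ref{lem:primes} we can choose disjoint sets $\cP_0,\dots,\cP_K$ of narrow primes in $[P,3P/2]$, each with at least $P/\ell^6$ elements. Their union $\cP$ satisfies $|\cP|\le P$ and $\sum_{p\in\cP}1/p\le1$. Let $\cP_*$ and $\cP_\infty$ be the sets of narrow primes in $[P_*,3P_*/2]$ and $[X^{1/10},3X^{1/10}/2]$. Let $\cB$ be the set of products
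\[
b=p_*\,p_0p_1\cdots p_K\,p_\infty
\]
with one prime from each of these sets, and put $H_\cB=\sum_{b\in\cB}1/b$. Then $H_\cB\ge L^{-2}$.

Fix $\theta\in[0,\pi/4]$ and an interval $I\subset[0,\pi/4]$ of length $\ell^{-2}$ containing it. Define
\[
\beta(n)=\frac{\pi\log n}{2|I|}\one_{n\text{ prime},\ \theta_n\in I},\qquad
\beta^\sharp(n)=4\cdot\one_{n\equiv1\,(4)}\prod_{2<p\le P^2}\frac p{p-1}\one_{p\nmid n},
\]
and
\[
f=H_\cB^{-1}\,\one_\cB*\beta,\qquad f^\sharp=H_\cB^{-1}\,\one_\cB*\beta^\sharp .
\]
Let $\cG_\theta$ be the set of $n\in[X,X^2]$ with $f(n)\neq0$. Each $n\in\cG_\theta$ is a product of $K+4$ distinct primes, all at least $P_*$. One of them has its angle in $I$, and the others are narrow.

Put $X_1=X^{9/10}/(P_*P^{K+1})$, so that $\cB\subset[X/X_1,LX/X_1]$. Let $\cV$ be the family of functions
\[
v=H_\cB^{-1}\,\one_\cB*\beta^\flat,\qquad \beta^\flat=(\beta-\beta^\sharp)\one_{\mathcal I},
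\]
where $\mathcal I$ is any subinterval of $[X_1/W,X_1W]$. Such a $v$ is supported on integers in $[X/W,XWL]$ with no prime factor below $P_*$. In each of these convolutions the cofactor has no prime factor up to $P^2$, so an integer $n\in[X/W,X^2]$ has $O(1)$ representations. Hence $f,f^\sharp,|v|\le L^{O(1)}$ on that range.

\begin{prop}\label{prop:pair}
Let $v,v'\in\cV$, and let $A_1,A_2\in[1,W]$ and $B_1,B_2\in[-W,W]$ be integers with $A_1B_2\ne A_2B_1$. Then
\[
\sum_{t\in\Z}v'(A_1t+B_1)\,v(A_2t+B_2)\lesssim XZ^{-1/10}.
\]
\end{prop}

The proof occupies \S\S\ref{sec:family}--\ref{sec:pair}. We begin with cancellation in short intervals.

\begin{lem}\label{lem:short}
Let $v\in\cV$, $q<P_*$, $c\in\Z$, and $|x_p|\le1$ for $p\in\cP_0$. Suppose that $\phi:\R\to\mathbb C$ satisfies $|\phi|\le1$ and has Lipschitz constant at most $P^{-1/2}$. Then
\[
\sum_{p\in\cP_0}x_p\sum_{n\equiv c\,(q)}v(n)\phi(pn)\lesssim PXP_*^{-1/10}.
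\]
\end{lem}

\begin{proof}
Since $v$ is supported on integers coprime to $q$, we may replace the congruence by a character $\chi$ modulo $q$. After inserting a cutoff we may assume that $\phi$ is supported in $[PX/W^2,PXW^2]$. Put $T=XP^{1/2}$ and
\[
\cD(t)=\sum_{p,n}x_p\chi(n)v(n)(pn)^{-1-it}.
\]
The function $\psi(u)=e^u\phi(e^u)$ satisfies $\|\psi\|_2\lesssim PX$ and $\|\psi'\|_2\lesssim PXT$. By Fourier inversion and Cauchy--Schwarz it suffices to prove
\begin{equation}\label{eq:Dint}
\int_\R|\cD(t)|^2\min(1,T^2/t^2)\,dt\lesssim P_*^{-1/5}.
\end{equation}
We have $\cD=\cD_*\cD_\infty\cD_\beta\cD_0$, where the first three factors are the Dirichlet polynomials of $\chi\one_{\cP_*}$, $\chi\one_{\cP_\infty}$ and $\chi\beta^\flat$ at $1+it$. All four factors are $\lesssim1$. We consider four ranges of $t$.

\emph{The range $|t|\le P_*$.} By Lemma \ref{lem:primes} and \eqref{eq:FL}, the sums of $\chi\beta$ and of $\chi\beta^\sharp$ up to $Y\in[X^{1/2},X]$ both equal $\epsilon_\chi Y+O(Ye^{-L^{1/4}})$. Partial summation gives $\cD_\beta(t)\ll e^{-L^{1/5}}$, which is more than enough.

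\emph{The range $|t|>X^{1.01}$.} By \eqref{eq:MV} on dyadic intervals, this contributes $\lesssim X^{-0.01}$.

\emph{The points where $|\cD_*(t)|\le P_*^{-1/10}$.} The polynomial $\cD_\infty\cD_\beta\cD_0$ has coefficients $\lesssim1$, supported on integers within a factor $W^{O(1)}$ of $PX/P_*$. These integers exceed $T$. By \eqref{eq:MV} its weighted mean square is $\lesssim1$, so these points contribute $\lesssim P_*^{-1/5}$.

\emph{The remaining points.} By \eqref{eq:LV}, a $1$-separated set of such points has $O(X^{0.21})$ elements. So the integral of $|\cD_\beta|^2$ over them is $\lesssim1$, by \eqref{eq:HM}. They satisfy $P_*<|t|\le X^{1.01}$, and therefore $\cD_\infty(t)\ll P_*^{-1}$ by Lemma \ref{lem:primes}. This proves \eqref{eq:Dint}.
\end{proof}

\subsection{A dilation graph}\label{sec:graph}
Fix an integer $h$ with $0<|h|<P$. Put $N=\lfloor P/Z^2\rfloor$ and
\[
k_N(s)=\frac1N\max\Big(0,1-\frac{|s|}N\Big),\qquad
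\kappa^\sharp(s)=k_N(s)\sum_{r\le Z}c_r(s),\qquad \kappa=\one_{\{0\}}-\kappa^\sharp .
\]
The function $\kappa$ on $\Z$ is real and even, and $\sum|\kappa(s)|\le Z^2$. Its transform $\widehat\kappa(\alpha)=\sum\kappa(s)e(s\alpha)$ equals $1-\sum\widehat k_N(\alpha-u/r)$, where the sum is over the reduced fractions modulo one with $r\le Z$. These fractions are $Z^{-2}$-separated. Also $0\le\widehat k_N(\alpha)\le\min(1,(N\|\alpha\|)^{-2})$ and $1-\widehat k_N(\alpha)\ll N\|\alpha\|$. Hence
\begin{equation}\label{eq:kappa}
\widehat\kappa\ll1,\qquad\text{and}\qquad\widehat\kappa(\alpha)\ll Z^{-1}\ \text{ if }\ |\alpha-u/r|\le2Z/P\ \text{ for some }u\text{ and }r\le Z.
\end{equation}

Let $\Omega$ be the set of arrays $\omega=(p_{ij})$, $0\le i\le K$, $1\le j\le J$, with $p_{ij}\in\cP_i$. Write $D(\omega)$ for the product of the entries. Call $\omega$ \emph{good} if its entries are distinct and the following holds for every $q\in\cP$ that is not an entry: each residue class modulo $q$ contains $p_{1j_1}\cdots p_{Kj_K}$ for at most $2^K$ tuples $(j_1,\dots,j_K)$.

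\begin{lem}\label{lem:good}
The proportion of arrays that are not good is at most $P^{-1/2}$.
\end{lem}

\begin{proof}
A repeated entry has probability at most $(K+1)J^2\ell^6/P$. Suppose that more than $2^K$ tuples give the same class modulo $q$. Choose two of them, and then a third that differs from both in one and the same coordinate. This is possible because only $2^K$ tuples fail to do so. The two resulting congruences determine two different entries modulo $q$, one after the other. The elements of $\cP_i$ are distinct modulo $q$, so this has probability at most $(\ell^6/P)^2$. There are at most $PJ^{3K}$ choices of $q$ and of the tuples.
\end{proof}

The \emph{vertices} of our graph are the pairs $(y,\omega)$ with $y\in\Z$ and $\omega$ good. An \emph{edge} from $(y,\omega)$ is specified by $\bj=(j_0,\dots,j_K)$, an integer $s$ with $|s|<N$, and primes $b_i\in\cP_i$. We write
\[
a_i=p_{ij_i},\qquad a=a_0\cdots a_K,\qquad b=b_0\cdots b_K,\qquad d=D(\omega)/a,\qquad l=b_0-a_0+s .
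\]
The edge leads to $(y',\omega')$, where $y'=y+hld$ and $\omega'$ is obtained by replacing each $a_i$ by $b_i$. We require that $\omega'$ be good, that $b_i\ne a_i$ for all $i$, and that $l\ne0$. The \emph{weight} of the edge is $J^{-K-1}\kappa(s)$. Reversing an edge replaces $s$ by $-s$ and preserves the weight. Since $0<|l|<P$, we have the following two facts.
\begin{itemize}
\item[(E1)] A prime in $\cP$ divides $y'-y$ if and only if it divides $d$.
\item[(E2)] Fix $(y,\omega)$, $j_0$, $l$, and a prime $q\in\cP$ that is not an entry of $\omega$. As $j_1,\dots,j_K$ vary, $y'$ takes each value modulo $q$ at most $2^K$ times.
\end{itemize}

Given $x\in\Z$, call $(y,\omega)$ \emph{open} if $D(\omega)\mid x+y$ and no other prime of $\cP_1\cup\dots\cup\cP_K$ divides $x+y$. Put $Y=(2P)^{J(K+1)+3}$. There are at most $e^{J^2}$ vertices with $1\le y\le Y$. Let $T_x$ be the weighted adjacency matrix of the open ones among them. It is real and symmetric.

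\begin{prop}\label{prop:graph}
The mean of the operator norm $\|T_x\|$ over any interval of at least $X$ consecutive integers $x$ is $O(Z^{-1/5})$.
\end{prop}

We first treat a model in which divisibility is replaced by its probability.

\begin{lem}\label{lem:ideal}
Let $\mathbf I$ be the matrix, indexed by all vertices, that gives each edge the weight $J^{-K-1}\kappa(s)(ab)^{-1/2}$. Then $\|\mathbf I\|\ll Z^{-1/5}$.
\end{lem}

\begin{proof}
Define $\mathbf I'$ on $\ell^2(\Z\times\Omega)$ by the same rule, but allow all arrays, and allow $b_i=a_i$ and $l=0$. Each of the last two conditions determines one of the $b_i$. By Schur's test, the terms satisfying one of them have norm at most $(K+2)Z^2/P$. Restricting to good arrays does not increase the norm. So it is enough to bound $\mathbf I'$.

Take the Fourier transform in $y$. At frequency $\alpha$, the operator $\mathbf I'$ becomes the average over $\bj$ of the operators $X_\bj=R_\bj^*\,\widehat\kappa(\alpha hd)\,R_\bj$ on $\ell^2(\Omega)$. Here
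\[
R_\bj\psi(\omega^\circ)=\sum_{b_0,\dots,b_K}b^{-1/2}e(\alpha hdb_0)\,\psi(\omega^\circ,b_0,\dots,b_K),
\]
where $\omega^\circ$ is an array with the positions $(i,j_i)$ deleted and $d$ is the product of its entries. We have $\|R_\bj\|\le1$. Thus the $X_\bj$ are self-adjoint with norm $O(1)$, and the squared norm of their average is at most the average of $\|X_\bj X_{\bj'}\|$.

The pairs with $j_i=j_i'$ for all $i\ge1$ form a proportion $J^{-K}$. For any other pair, choose $i\ge1$ with $j_i\neq j_i'$ and let $q$ denote the entry in position $(i,j_i')$. Every function in the range of $X_{\bj'}$ has the form $\psi=q^{-1/2}\psi_1$, where $\psi_1$ does not depend on this entry. Then $\|\psi\|^2\gg\ell^{-6}\|\psi_1\|^2$, where the norm of $\psi_1$ is taken over the other entries. In $R_\bj\psi$ we sum first over $b_1,\dots,b_K$, which is a contraction, and we fix all remaining entries except $q$ and $p=b_0$. With $\vartheta=\alpha hd/q$, we claim that for any numbers $z_p$,
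\begin{equation}\label{eq:bilinear}
\sum_{q\in\cP_i}\frac{|\widehat\kappa(\vartheta q)|^2}q\Big|\sum_{p\in\cP_0}\frac{z_pe(\vartheta qp)}{\sqrt p}\Big|^2\ll\frac{\log P}Z\sum_p|z_p|^2 .
\end{equation}

Choose a reduced fraction $u/r$ with $r\le P^2/Z$ and $|\vartheta-u/r|\le Z/(rP^2)$. If $r\le Z$, then $\widehat\kappa(\vartheta q)\ll Z^{-1}$ by \eqref{eq:kappa}, and \eqref{eq:bilinear} follows from Cauchy--Schwarz. If $r>Z$, we bound $\widehat\kappa$ by $O(1)$, extend the sum to all integers $q\le2P$, and expand the square. The left side is
\[
\ll P^{-2}\sum_{|n|\le P}\min\big(P,\|\vartheta n\|^{-1}\big)\sum_p|z_p|^2\ll P^{-2}\Big(\frac Pr+1\Big)(P+r\log r)\sum_p|z_p|^2,
\]
which again gives \eqref{eq:bilinear}. Therefore $\|X_\bj X_{\bj'}\|\ll(\ell^9/Z)^{1/2}$, and the lemma follows.
\end{proof}

The matrix $T_x$ depends only on the residues of $x$ modulo the primes of $\cP$. For the moment, let these residues be independent and uniform. Write $\E_q$ for averaging over $x$ modulo $q$, and put $\Delta_q=1-\E_q$ and $\E_n=\prod_{q\mid n}\E_q$. We consider real functions $u(x;y,\omega)$, with $1\le y\le Y$, that vanish unless $(y,\omega)$ is open. Put
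\[
\|u\|^2=\E\sum_{y,\omega}u^2,\qquad\Inf(u)=\sum_{q\in\cP}\|\Delta_qu\|^2,
\]
and let $T$ act on such functions by $T_x$. Call $u$ \emph{tame} if
\[
\sup|u|\le e^{J^3}\qquad\text{and}\qquad\Inf(u)\le J^4\|u\|^2+e^{-J^4}.
\]
A vertex has about $J^K$ possible steps, and each residue of $x$ affects very few of them. The next lemma says that a tame function cannot adapt itself to the graph.

\begin{lem}\label{lem:influence}
If $u$ and $u'$ are tame, then
\[
\langle u,Tu'\rangle\ll Z^{-1/5}\big(\|u\|+e^{-J^4/2}\big)\big(\|u'\|+e^{-J^4/2}\big).
\]
\end{lem}

\begin{proof}
For a given edge, abbreviate $u=u(x;y,\omega)$ and $u'=u'(x;y',\omega')$. Let $U$ and $U'$ be the events that its two ends are open. We write $\sum^*$ for a sum over edges with the absolute values of their weights. Since $a$ and $b$ are coprime,
\begin{equation}\label{eq:three}
\E[uu']=\E[\E_au\cdot\E_bu']+\E[u\cdot(1-\E_a)u']+\E[(1-\E_b)\E_au\cdot u'].
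\end{equation}

\emph{The first term.} Write $u=D(\omega)^{1/2}\one_{D(\omega)\mid x+y}\,\widetilde u$, where $\widetilde u$ does not depend on $x$ modulo the entries of $\omega$. Then $\|\widetilde u\|=\|u\|$. Define $\widetilde u'$ in the same way. By (E1), the first term of \eqref{eq:three} equals $(ab)^{-1/2}\E[\widetilde u\widetilde u']$. Its weighted sum over the edges is $\E\langle\widetilde u,\mathbf I\widetilde u'\rangle$, which is $O(Z^{-1/5}\|u\|\|u'\|)$ by Lemma \ref{lem:ideal}.

\emph{A bound for influences.} We have $1-\E_b=\sum_{i=0}^K\nabla_{b,i}$, where $\nabla_{b,i}=\E_{b_0\cdots b_{i-1}}\Delta_{b_i}$. Fix $i$. The position $y'$ does not depend on $b_1,\dots,b_K$, and at most one choice of these primes makes $(y',\omega')$ open. Hence
\begin{equation}\label{eq:unique}
\sum_{b_{i+1},\dots,b_K}\one_{U'}\le\one_{b_0\cdots b_i\mid x+y'} .
\end{equation}
By independence and Jensen's inequality,
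\[
\E\big[\one_{b_0\cdots b_i\mid x+y'}(\nabla_{b,i}u)^2\big]\le\frac1{b_0\cdots b_{i-1}}\E\big[\one_{b_i\mid x+y'}(\Delta_{b_i}u)^2\big].
\]
Fix $(y,\omega)$, $j_0$, $s$ and $b_0,\dots,b_i$, and average over $j_1,\dots,j_K$. By (E2), the average of $\one_{b_i\mid x+y'}$ is at most $(2/J)^K$ for every $x$. Summing over the other variables gives
\begin{equation}\label{eq:infl}
\sum_{y,\omega,\bj,s}\ \sum_{b_0,\dots,b_i}\frac{|\kappa(s)|}{J^{K+1}}\,\E\big[\one_{b_0\cdots b_i\mid x+y'}(\nabla_{b,i}u)^2\big]\le Z^2(2/J)^K\Inf(u).
\end{equation}
Here the sum is restricted to $l\ne0$ and to primes $b_0,\dots,b_i$ that are not entries of $\omega$.

\emph{The second term.} We claim that on $U$, the function $\nabla_{a,i}u'$ vanishes unless $U'$ holds. Indeed, its value at $x$ is a combination of values of $u'$ at points that differ from $x$ only modulo primes $q\mid a$. At such a prime, $U'$ requires at most that $q\nmid x+y'$. This holds on $U$, by (E1). The claim follows, and Cauchy--Schwarz gives
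\[
\Big(\sum\nolimits^*\E|u\,\nabla_{a,i}u'|\Big)^2\le\sum\nolimits^*\E[u^2\one_{U'}]\cdot\sum\nolimits^*\E\big[\one_U(\nabla_{a,i}u')^2\big].
\]
The last factor is at most $Z^2(2/J)^K\Inf(u')$, by \eqref{eq:unique} and \eqref{eq:infl} for the reversed edges.

In the other factor, fix $(y,\omega)$, $\bj$ and $s$. The number of $b$ for which $U'$ holds is at most the number $\nu$ of primes of $\cP_0$ dividing $x+y+hd(s-a_0)$. The probability that $\nu=n$ is at most $1/n!$, so $\E[\nu\one_{\nu>J^4}]\le e^{-2J^4}$. Using the bound for $\sup|u|$, we find that this factor is at most $Z^2(J^4\|u\|^2+e^{-J^4})$.

\emph{The third term.} We have $\nabla_{b,i}u=\one_{a\mid x+y}\,g$, where $g$ does not depend on $x$ modulo $a$. Thus $\nabla_{b,i}\E_au=g/a$, and
\[
\Big(\sum\nolimits^*\E|u'g/a|\Big)^2\le\sum\nolimits^*\frac{\E[u'^2]}a\cdot\sum\nolimits^*\frac{\E[\one_{U'}g^2]}a .
\]
The first factor is at most $Z^2\|u'\|^2$. In the second we apply \eqref{eq:unique}. The indicator that results is independent of $x$ modulo $a$, so we may then replace $g^2/a$ by $(\nabla_{b,i}u)^2$ and apply \eqref{eq:infl}.

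Altogether, the last two terms of \eqref{eq:three} contribute
\[
\ll(K+1)Z^2J^4(2/J)^{K/2}\big(\|u\|+e^{-J^4/2}\big)\big(\|u'\|+e^{-J^4/2}\big).
\]
This suffices, since $J^K$ exceeds every power of $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Put $n=J^2$. Fix a vertex, let $u_0$ be the function that equals one at this vertex when it is open and vanishes otherwise, and let $u_t=T^tu_0$. We first show that $u_t$ is tame for $t\le n$.

The walks of any given length $t\le2n$ from our vertex have total absolute weight at most $(Z^2P^{K+1})^{2n}\le e^{J^3/2}$. This gives the bound for $\sup|u_t|$. The indicator that all vertices of a given walk are open is a product $\prod_{q\in\cP}\varphi_q$, where $\varphi_q$ is a $\{0,1\}$-valued function of $x$ modulo $q$. At most $(K+1)(J+t)$ primes occur as entries along the walk. For every other prime, $\varphi_q$ vanishes on at most $t+1$ classes.

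For $S\subset\cP$ let $u_S=\prod_{q\in S}\Delta_q\prod_{q\notin S}\E_q\,u$. These components are orthogonal, and $\Inf(u)=\sum_S|S|\,\|u_S\|^2$. Consider the norm $(\sum_S4^{|S|}\|u_S\|^2)^{1/2}$. For the indicator of a walk, its square is at most
\[
\prod_q\big(1+4\operatorname{Var}\varphi_q\big)\le2^{(K+1)(J+t)}e^{4(t+1)}\le e^{J^3}.
\]
By the triangle inequality, this norm of $u_t$ is at most $e^{J^3}$. Splitting the sum for $\Inf(u_t)$ at $|S|=J^4$ shows that $u_t$ is tame.

Now apply Lemma \ref{lem:influence} to $\|u_{t+1}\|^2=\langle u_{t+1},Tu_t\rangle$. It shows that either $\|u_{t+1}\|\le e^{-J^4/2}$ or $\|u_{t+1}\|\ll Z^{-1/5}(\|u_t\|+e^{-J^4/2})$. By induction, $\|u_n\|\le(CZ^{-1/5})^n$ for an absolute constant $C$. Summing over the initial vertex, we obtain
\begin{equation}\label{eq:trace}
\E\operatorname{Tr}T_x^{2n}\le e^n(CZ^{-1/5})^{2n}.
\end{equation}

It remains to replace $\E$ by the mean over an interval of at least $X$ integers. Expand the trace into closed walks. For a given walk, the primes that occur as entries impose one congruence on $x$, or are incompatible. Each other prime of $\cP$ excludes at most $2n$ classes. The Bonferroni inequalities, truncated after $J^4$ terms, show that the two means of the indicator of the walk differ by
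\[
\ll\frac{(2n)^{J^4}}{(J^4)!}+\frac{(2nP)^{J^4+1}}X\ll e^{-J^4}.
\]
The closed walks have total absolute weight at most $e^{J^2+J^3/2}$. So \eqref{eq:trace} holds for the mean over the interval, up to a factor two. Since $\|T_x\|^{2n}\le\operatorname{Tr}T_x^{2n}$, H\"older's inequality completes the proof.
\end{proof}

\subsection{Pair correlations}\label{sec:pair}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
We may assume that $(A_2,B_2)=1$, since otherwise $v(A_2t+B_2)$ vanishes identically. Put $h=A_1B_2-A_2B_1$, so that $0<|h|\le2W^2$ and
\[
A_1(A_2t+B_2)=A_2(A_1t+B_1)+h .
\]

\emph{Step 1: Cauchy--Schwarz.} Write $v'(n)=\sum_{n=pn_1}v_1(n_1)$ with $p\in\cP_0$. Here $v_1\lesssim1$ is supported on $n_1\lesssim X/P$. Detect the class $B_2$ modulo $A_2$ by characters. The sum in the proposition becomes an average, over $\chi$ modulo $A_2$, of
\[
\overline\chi(B_2)\sum_{n_1}v_1(n_1)\sum_{p\in\cP_0}V(pA_2n_1+h),\qquad V(z)=\one_{A_1\mid z}\,(\chi v)(z/A_1).
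\]
By Cauchy--Schwarz it suffices to show that
\begin{equation}\label{eq:CS}
\sum_{m\in\Z}\Big|\sum_{p\in\cP_0}V(pm+h)\Big|^2\lesssim PXZ^{-1/5}.
\end{equation}
The diagonal terms are $\lesssim X$. The others add up to $S(0)$, where
\[
S(s)=\sum_{\substack{a_0,b_0\in\cP_0\\ b_0-a_0+s\ne0}}\ \sum_{b_0z'-a_0z=h(b_0-a_0+s)}V(z)\overline{V(z')}.
\]
To see this, note that for distinct $a_0,b_0$, the equation $b_0(z'-h)=a_0(z-h)$ says that $z=b_0m+h$ and $z'=a_0m+h$. We write $S(0)=\sum\kappa(s)S(s)+\sum\kappa^\sharp(s)S(s)$ and bound the two sums separately.

\emph{Step 2: the sum with $\kappa$.} By the definition of $v$,
\[
V(z)=\sum_{z=a_1\cdots a_Km}\chi(a_1\cdots a_K)\,g(m)\qquad(a_i\in\cP_i).
\]
Here $g\lesssim1$ is supported on positive integers $m\lesssim X/P^K$ with no prime factor in $\cP_1\cup\dots\cup\cP_K$. Define a function on the vertices by
\[
G(y,\omega)=\one_{D(\omega)\mid y}\ g\big(y/D(\omega)\big)\prod_{i\ge1}\prod_j\chi(p_{ij}).
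\]
It is supported on vertices that are open for $x=0$. Let $\mathcal E$ be the weighted sum of $G(y,\omega)\overline{G(y',\omega')}$ over all edges, and put $n_0=\prod_i|\cP_i|^{J-1}$.

For an edge with $y=dam$ and $y'=dbm'$, the relation $y'=y+hld$ reads $bm'-am=hl$. This equation does not involve $d$, and it forces $a_i\ne b_i$ for all $i$. The values of $\chi$ at the common entries cancel. Thus, if we dropped the requirement that the arrays be good, $\mathcal E$ would equal $n_0\sum\kappa(s)S(s)$. For given $\omega,\bj,b,s$ there are $\lesssim X/P^{2K+1}$ relevant solutions $(m,m')$. So the sum of the absolute values of all the terms is $\lesssim n_0Z^2PX$, and Lemma \ref{lem:good} gives
\begin{equation}\label{eq:lift}
\mathcal E-n_0\sum_s\kappa(s)S(s)\lesssim n_0Z^2P^{1/2}X .
\end{equation}

Put $G_x(y,\omega)=G(x+y,\omega)$ for $1\le y\le Y$. An edge lies in $Y-|y'-y|$ of the windows $x+[1,Y]$, and $|y'-y|\le Y/P$. Therefore
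\[
Y\mathcal E-\sum_{x\in\Z}\langle T_xG_x,G_x\rangle\lesssim Yn_0Z^2X .
\]
For fixed $\omega$, the sum $\sum_y|G_x(y,\omega)|^2$ is $\lesssim Y/D(\omega)$. It vanishes unless $x$ lies in a certain interval of length $\lesssim D(\omega)X/P^K$, and we may take this length to be at least $X$. By Proposition \ref{prop:graph},
\[
\sum_x\|T_x\|\,\|G_x\|^2\lesssim|\Omega|\,YXP^{-K}Z^{-1/5}\le Yn_0PXZ^{-1/5}.
\]
Together with \eqref{eq:lift}, this gives $\sum\kappa(s)S(s)\lesssim PXZ^{-1/5}$.

\emph{Step 3: the sum with $\kappa^\sharp$.} Put $\Phi(w)=\sum_{p\in\cP_0,\,p\mid w}V(w/p+h)$, so that $\Phi\lesssim1$. Then $\sum_w\Phi(w)\overline{\Phi(w+hs)}$ equals $S(s)$ plus the terms with $b_0-a_0+s=0$. These extra terms are $\lesssim X$ if $s\ne0$, and $\lesssim PX$ if $s=0$. As $|\kappa^\sharp(0)|\le Z^2/N$, they contribute $\lesssim Z^4X$ in total, which is negligible.

Expand the Ramanujan sums in $\kappa^\sharp$, and split $w$ into classes $c$ modulo $|h|r$. We obtain $\lesssim Z^3$ sums of the form
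\[
\sum_{w\equiv c\,(hr)}\Phi(w)\phi(w),\qquad
\phi(w)=\sum_{w'\equiv c\,(h)}k_N\Big(\frac{w'-w}h\Big)e\Big(\frac{u(w'-c)}{hr}\Big)\overline{\Phi(w')}.
\]
As a function of a real variable, $\phi\lesssim1$ has Lipschitz constant $\lesssim1/N$. Each of the sums equals
\[
\sum_{p\in\cP_0}\ \sum_{n:\ p(A_1n-h)\equiv c\,(hr)}\chi(n)v(n)\,\phi(A_1pn-hp).
\]
Split the range of $p$ into $O(Z^8)$ intervals of length at most $P/Z^8$. On each interval, replace $hp$ by its value at the left endpoint. This changes $\phi$ by $\lesssim Z^{-6}$, and so it changes the total by $\lesssim PXZ^{-3}$. Finally, split $p$ and $n$ into classes modulo $|h|rA_2$. There are $Z^{O(1)}$ pieces in all, and each is $\lesssim PXP_*^{-1/10}$ by Lemma \ref{lem:short}. This proves \eqref{eq:CS}.
\end{proof}

\subsection{Adding one circle}
The next proposition is the inductive step. The set $\cC$ in it is arbitrary, apart from its density in a progression.

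\begin{prop}\label{prop:add}
Fix $\eta>0$, $C\ge1$ and $\theta\in[0,\pi/4]$, and put $\Lambda=\exp(\ell^{1+\eta})$. Assume the following.
\begin{itemize}
\item[(a)] We have $X\le X'\le XW^{1/10}$. The integer $q\le W^{1/10}$ is $4$ times a product of distinct primes, each at least $\exp(\ell^\eta)$. The set $\cC\subset[X',2X']$ lies in one class modulo $q$, and $|\cC|\ge L^{-C}X'/q$.
\item[(b)] The sets $\cU_1,\dots,\cU_R$, where $1\le R\le\ell^2$, are disjoint sets of at least $z^{9/10}$ narrow primes in $[z,3z/2]$, where $z\ge\exp(\ell^\eta)$. The set $\cQ$ consists of the products of one prime from each $\cU_i$.
\item[(c)] The set $\cA$ consists of at least $A/\ell^4$ primes in $[A,3A/2]$, where $(2z)^{2R}\Lambda\le A\le W^{1/10}$. No prime in $\cA$ or in any $\cU_i$ divides $q$.
\item[(d)] The real number $\rho$ satisfies $|\rho|\le W^{1/10}$. For each $a\in\cA$, the set $I_a$ consists of $\lfloor\Lambda/\ell\rfloor$ consecutive integers within $C\Lambda$ of $a\rho$.
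\end{itemize}
Then, for large admissible $X$, there are $a\in\cA$, $h\in I_a$ and $Q\in\cQ$ such that
\[
\#\{m\in\cC:\ am+h\in Q\,\cG_\theta\}\ge L^{-O(1)}\frac{X'}{qQ}.
\]
\end{prop}

\begin{proof}
Let $c$ be the class of $\cC$, with $0\le c<q$. We write $\E_m$ for the mean over all $m\equiv c\pmod q$ in $[X',2X']$. Let $\cT$ be the set of pairs $(a,h)$ with
\[
a\in\cA,\quad h\in I_a,\quad a\nmid h,\quad ac+h\equiv1\ (\mathrm{mod}\ 4),\quad(ac+h,q)=1 .
\]
The integer $q$ has at most $\ell^{4/3}$ prime factors, and the reciprocals of the odd ones add up to at most $\ell^{-4}$. So each $a$ occurs in $\asymp\Lambda/\ell$ pairs, and $|\cT|\gg A\Lambda/\ell^5$. For distinct pairs $(a,h),(a',h')\in\cT$, the determinant
\[
\Delta=ah'-a'h=a(h'-a'\rho)-a'(h-a\rho)
\]
is nonzero and is $O(A\Lambda)$. Define
\[
\Psi(n)=\frac1{|\cQ|}\sum_{Q\in\cQ,\ Q\mid n}Qf(n/Q),\qquad\Sigma(m)=\frac1{|\cT|}\sum_{(a,h)\in\cT}\Psi(am+h),
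\]
and define $\Psi^\sharp,\Sigma^\sharp$ in the same way from $f^\sharp$. We shall prove that
\begin{equation}\label{eq:variance}
\E_m|\Sigma(m)-\sigma|^2\ll\Lambda^{-1/40}
\end{equation}
for some $\sigma\ge1$. Since $\Lambda$ exceeds every power of $L$, Cauchy--Schwarz then gives $\sum_{m\in\cC}\Sigma(m)\ge|\cC|/2$. Hence for some $(a,h)$ and $Q$, the sum of $Qf((am+h)/Q)$ over those $m\in\cC$ with $Q\mid am+h$ is at least $|\cC|/2$. The proposition follows, because $f\le L^{O(1)}$.

\emph{Step 1: comparison with the model.} All the numbers $n=am+h$ lie in $[AX'/2,4AX']$. For each $Q$ we can choose $v_Q\in\cV$ such that $v_Q(n/Q)=(f-f^\sharp)(n/Q)$ on this range, and $v_Q(n/Q)=0$ for $n>4LAX'$. Substitute these functions in $\E_m|\Sigma-\Sigma^\sharp|^2$, extend the sum to all $m\equiv c\pmod q$, and expand the square. Equal pairs contribute at most $L^{O(1)}(2z)^{2R}/|\cT|\ll\Lambda^{-1}$. For distinct pairs, the conditions $Q\mid am+h$ and $Q'\mid a'm+h'$ are incompatible or restrict $m$ to one class modulo $q[Q,Q']$. On that class, $(am+h)/Q$ and $(a'm+h')/Q'$ are non-proportional linear forms with coefficients at most $W$. By Proposition \ref{prop:pair}, the distinct pairs contribute $\lesssim Z^{-1/10}$. Thus
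\begin{equation}\label{eq:step1}
\E_m|\Sigma-\Sigma^\sharp|^2\ll\Lambda^{-1}.
\end{equation}

\emph{Step 2: correlations of the model.} Let $b=Qp_*p_0\cdots p_K$ be random, with independent prime factors. Those of $Q$ are uniform in the sets $\cU_i$, and the others have probabilities proportional to $1/p$. The function $\beta^\sharp$ is invariant under multiplication by primes of $\cP_\infty$, so
\[
\Psi^\sharp(n)=\nu(n)\,\frac{\#\{p\in\cP_\infty:p\mid n\}}{\sum_{p\in\cP_\infty}1/p},\qquad
\nu(n)=\E_b\big[\one_{b\mid n}\,b\,\beta^\sharp(n/b)\big].
\]
The function $\nu$ is periodic and at most $(2z)^RL^{O(1)}$.

Consider the means of $\Psi^\sharp(am+h)$ and of $\Psi^\sharp(am+h)\Psi^\sharp(a'm+h')$, for distinct pairs. Up to $O(1/W)$, they equal the corresponding means of $\nu$ over a full period of the class $c$. To see this, fix the values of $b$ and the primes of $\cP_\infty$. This restricts $m$ to a progression of modulus at most $X^{1/4}$, to which \eqref{eq:FL} applies. The two primes of $\cP_\infty$ are necessarily distinct, since $0<|\Delta|<X^{1/10}$. The missing terms have relative weight $X^{-1/10}L^{O(1)}$.

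For fixed $b$, the function $\one_{b\mid n}\,b\,\beta^\sharp(n/b)$ is a product of local factors. At an odd prime $p\le P^2$, the factor is
\[
1-\frac{c_p(n)}{p-1}\quad\text{if }p\nmid b,\qquad\qquad1+c_p(n)-\frac{c_{p^2}(n)}{p-1}\quad\text{if }p\mid b .
\]
For $n=am+h$, the factors at the primes dividing $aq$ are constant. Their product is $\sigma_a=2aq/\varphi(aq)\asymp1$. Therefore
\[
\nu(am+h)=\sigma_a\sum_{(d,aq)=1}\widehat\nu(d)c_d(am+h),\qquad
\widehat\nu(d)=\E_b\,\frac{\mu(d/(d,b))}{\varphi(d/(d,b))},
\]
where $d$ runs over the odd integers with no prime factor above $P^2$, and $\mu,\varphi$ are the functions of M\"obius and Euler. Let $\sigma\ge1$ be the mean of $\sigma_a$ over $\cT$. Equal pairs again contribute $O(\Lambda^{-1})$, and orthogonality gives
\begin{equation}\label{eq:step2}
\E_m|\Sigma^\sharp-\sigma|^2=\frac1{|\cT|^2}\sum_{(a,h)\ne(a',h')}\sigma_a\sigma_{a'}\sum_{\substack{d>1\\(d,aa'q)=1}}\widehat\nu(d)^2c_d(\Delta)+O(\Lambda^{-1}).
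\end{equation}

We shall need the bound
\begin{equation}\label{eq:nuhat}
\sum_dd^{1/4}\,\widehat\nu(d)^2\ll1 .
\end{equation}
The sum is at most the expectation of an Euler product that depends on two independent copies $b,b'$. Its factor at $p$ is $1+O(p^{-7/4})$ if $p\nmid bb'$, it is $1+O(p^{-3/4})$ if $p$ divides exactly one of them, and it is $O(p^{1/4})$ if $p$ divides both. In each of the $R+K+2$ sets of primes, the two copies choose the same prime $p$ with probability $O(p^{-9/10})$. So the expectation is $\ll(1+O(z^{-1/2}))^{R+K+2}\ll1$.

\emph{Step 3: small $d$.} Let $1<d\le\Lambda^{1/4}$ be coprime to $aa'q$, and let $(u,d)=1$. We claim that, for fixed $a$,
\[
\sum_{h:\,(a,h)\in\cT}e(ua'h/d)\ll\Lambda^{2/3}.
\]
The condition $a\nmid h$ removes at most one term. Detect coprimality with $q/4$ by inclusion--exclusion, truncated at $s=\lfloor\log\Lambda/(4\log\ell)\rfloor$ primes. This produces $\Lambda^{1/3+o(1)}$ geometric sums over progressions whose differences are coprime to $d$, and each is $O(d)$. The error of truncation is $O(\Lambda\ell^{-4s}+\Lambda^{1/3})$. This proves the claim. By \eqref{eq:nuhat}, these $d$ contribute $\ll\Lambda^{1/4}\cdot\ell\Lambda^{-1/3}$ to \eqref{eq:step2}.

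\emph{Step 4: large $d$.} Given $(a',h')$ and $\Delta$, the prime $a$ is determined modulo $a'$, so there is at most one pair $(a,h)$. Hence, for any integer $k\ge1$, the distinct pairs with $k\mid\Delta$ form a proportion
\[
\ll\frac{A\Lambda}{k|\cT|}\ll\frac{\ell^5}k .
\]
Since $|c_d(\Delta)|\le\sum_{k\mid(d,\Delta)}k$, the terms with $d>\Lambda^{1/4}$ contribute
\[
\ll\ell^5\sum_{d>\Lambda^{1/4}}\tau(d)\,\widehat\nu(d)^2\ll\ell^5\Lambda^{-1/32}.
\]
Together with \eqref{eq:step1}, this proves \eqref{eq:variance}.
\end{proof}

\section{Proof of Theorem \ref{thm:cluster}}\label{sec:cluster}

All implied constants may now depend on $k$, the $t_i$ and $F$. We construct one eigenvalue $\lambda\ge X/2$ for each large admissible $X$. The construction uses one extra circle, with $t_{k+1}=0$ and $\theta_{k+1}=0$. It carries no mass in the limit, and its purpose is to keep $\lambda$ away from the integers. Put
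\[
\eta_j=\frac{3^{-j}}{10},\qquad R_j=\lfloor\ell^{1+\eta_j}\rfloor,\qquad z_j=\exp(\ell^{\eta_j}),\qquad w_j^*=2^{R_j+K+6}\qquad(1\le j\le k+1).
\]
Set $R_0=R_1$ and $z_0=z_1$. We use Proposition \ref{prop:add} with $\eta=\eta_{k+2}$, so that $\log\Lambda=o(R_j)$ for all $j$.

\subsection{Building the cluster}
At stage $j$ we shall have a set $\cC$ satisfying hypothesis (a) of Proposition \ref{prop:add}, distinct integers $h_0,\dots,h_j$, and a real number $\rho$. The numbers $q$, $X'/X$, $|\rho|$ and $|h_i|$ will be at most $\exp(O(\ell^{1.1}))$. The modulus will be
\[
q=4Q_0\cdots Q_j\,a_1\cdots a_j,
\]
where the $a_i$ are primes and $Q_i$ is a product of primes in $[z_i,3z_i/2]$. For all $m\in\cC$ and $i\le j$ we require:
\begin{itemize}
\item[(i)] The integer $m+h_i$ is squarefree and divisible by $Q_i$. Its prime factors either divide $q$ or are at least $P_*$. One of them has its angle within $\ell^{-2}$ of $\theta_i$, and the others are narrow.
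\item[(ii)] The number $w_i=r(m+h_i)$ does not depend on $m$, and $\log w_i\asymp R_i$.
\end{itemize}
For $j\ge1$ we also require that, for some $M=M_j$,
\begin{equation}\label{eq:balance}
\sum_{i\le j}\frac{w_i}{h_i-\rho}=0,\qquad\frac{w_i}{(h_i-\rho)^2}=(t_i+o(1))M,\qquad|h_i-\rho|\gg\Lambda .
\end{equation}
We shall have $|h_j-\rho|\asymp\Lambda$. Moreover, $M_j\asymp w_j^*/\Lambda^2$ for $j\le k$, and $M_{k+1}\asymp w_{k+1}^*/\Lambda$.

\emph{Stage $0$.} Let $Q_0$ be a product of $R_1+K+2$ distinct narrow primes in $[z_1,3z_1/2]$. Let $\cC$ consist of the integers $Q_0p\in[X,2X]$, where $p$ is a prime with $|\theta_p-\theta_0|\le\ell^{-2}$. Take $h_0=\rho=0$. By Lemma \ref{lem:primes}, hypothesis (a) holds with $q=4Q_0$.

\emph{Passing to the next stage.} For $j\ge1$ we apply Proposition \ref{prop:add} with $\theta=\theta_j$, $R=R_j$ and $z=z_j$. We take $\cA$ to be the set of narrow primes in $[A_j,3A_j/2]$, where
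\[
A_1=\exp(\ell^{1.1}),\qquad A_j=\Big(\frac{M_{j-1}\Lambda^2}{w_j^*}\Big)^{1/2}\quad(2\le j\le k),\qquad A_{k+1}=\Big(\frac{M_k\Lambda}{w_{k+1}^*}\Big)^{1/2}.
\]
In every case $\log A_j\asymp\ell^{1+3\eta_j}$, whereas $R_j\log z_j\asymp\ell^{1+2\eta_j}$. By Lemma \ref{lem:primes}, hypotheses (b) and (c) can be met. The primes used at different stages have different sizes, except that for $j=1$ we must avoid those of $Q_0$. The intervals $I_a$ are chosen below.

The proposition provides $a_j=a$, $h$ and $Q_j=Q$. Replace $\cC$ by the set of $am$ with $m\in\cC$ and $am+h\in Q\cG_{\theta_j}$. Replace $X'$ by $aX'$, $q$ by $aqQ$, and each old $h_i$ by $ah_i$, and put $h_j=h$. Then (a), (i) and (ii) persist. The old multiplicities double, and the new one is $w_j^*$. It remains to choose $I_a$ so that \eqref{eq:balance} holds, whichever $a$ and $h\in I_a$ the proposition selects.

\emph{The case $j=1$.} Let $I_a$ begin at $\lceil\Lambda\rceil$. Our choice of $Q_0$ gives $w_0=w_1=w_1^*$ after the dilation. Since $t_0=t_1$, condition \eqref{eq:balance} holds with $\rho=h/2$ and $M_1=4w_1^*/(t_1h^2)$.

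\emph{The case $j\ge2$.} In this paragraph $h_i,w_i,\rho$ denote the data from stage $j-1$. For $a\in\cA$ put
\[
M'=\frac{2M_{j-1}}{a^2},\qquad S=\sum_{i<j}\frac{2w_i}{a^2(h_i-\rho)^2}\asymp M' .
\]
The dilated circles are at distance $\gg a\Lambda$ from $a\rho$. By \eqref{eq:balance}, for $x\ll\Lambda$,
\begin{equation}\label{eq:linear}
\sum_{i<j}\frac{2w_i}{ah_i-a\rho-x}=(1+o(1))\,Sx .
\end{equation}
Choose $u<0<D$, depending on $a$, such that $S|u|D=w_j^*$, as follows.
\begin{itemize}
\item If $j\le k$, take $D=(w_j^*/(t_jM'))^{1/2}$. Then $D\asymp|u|\asymp\Lambda$.
\item If $j=k+1$, take $u\in[-2,-1)$ with $a\rho+u\in\Z+\frac12$. Then $D\asymp\Lambda$.
\end{itemize}
Let $I_a$ begin at $\lceil a\rho+u+D\rceil$. Hypothesis (d) holds, and every $h\in I_a$ satisfies $h-a\rho-u=(1+o(1))D$.

Add the term $w_j^*/(h-a\rho-x)$ to the left side of \eqref{eq:linear}. For any fixed small $\delta>0$ and large $X$, the sum is negative at $x=(1+\delta)u$ and positive at $x=(1-\delta)u$. It therefore vanishes at a point $x=(1+o(1))u$. We take $a\rho+x$ as the new value of $\rho$, and we put $M_j=M'$. In the middle formula of \eqref{eq:balance}, the old circles now give $(t_i+o(1))M'$. The new circle gives $(1+o(1))w_j^*/D^2$. This is $(t_j+o(1))M'$ if $j\le k$, and it is $O(M'/\Lambda)$ if $j=k+1$. So \eqref{eq:balance} holds at stage $j$.

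From now on we use the data from stage $k+1$. Then
\begin{equation}\label{eq:final}
\rho\in\Z+\tfrac12+o(1),\qquad\log M\asymp\ell^{1+\eta_{k+1}},\qquad\log|h_i-\rho|\ll R_i\ll\ell\log z_i .
\end{equation}
The last bound follows from \eqref{eq:balance} for $i\le k$, and from $|h_{k+1}-\rho|\asymp\Lambda$ for $i=k+1$. In particular, $M$ exceeds every power of $L$.

\subsection{The other circles}

\begin{lem}\label{lem:background}
At least half of the $m\in\cC$ satisfy
\[
\sum_{\substack{|h-\rho|\le2X^{3/5}\\h\ne h_0,\dots,h_{k+1}}}\frac{r(m+h)}{1+|h-\rho|}\le L^{O(1)} .
\]
\end{lem}

\begin{proof}
The set $\cC$ has density $L^{-O(1)}$ in its class $c$ modulo $q$. So it is enough to bound the mean of the sum over all $m\equiv c\pmod q$ in $[X',2X']$. We have $r(n)\le8\,\#\{d\le\sqrt n:d\mid n\}$. Summing over $d$ shows that the mean of $r(m+h)$ is $\ll L\,\tau((c+h,q))$. Since $Q_i\mid c+h_i$,
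\[
\tau((c+h,q))\ll\prod_i\tau((h-h_i,Q_i)).
\]

Let $1\le H\le X$, and consider the integers $h\neq h_0,\dots,h_{k+1}$ with $|h-\rho|\le H$. If $|h_i-\rho|>H$, then $0<|h-h_i|\le2|h_i-\rho|$. By \eqref{eq:final}, $h-h_i$ then has $O(\ell)$ prime factors of size at least $z_i$, so the $i$th factor is $L^{O(1)}$. For the other indices, $0<|h-h_i|\le2H$. We bound their factors by $\tau(|h-h_i|)$ and use H\"older's inequality, together with $\sum_{n\le2H}\tau(n)^{k+2}\le HL^{O(1)}$. The sum of the product over these $h$ is therefore at most $HL^{O(1)}$. Summing over dyadic $H$ proves the lemma.
\end{proof}

\subsection{Conclusion}
Fix $m$ as in Lemma \ref{lem:background}, and put $n_i=m+h_i$. Consider $\lambda=m+\rho+x$ with $|x|\le1/4$. By \eqref{eq:final}, $\lambda$ is at distance at least $1/5$ from the integers. By \eqref{eq:balance},
\[
\sum_{i\le k+1}\frac{r(n_i)}{n_i-\lambda}=(1+o(1))\,Mx .
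\]
Everything else in \eqref{eq:spec}, including $F(\lambda)$, is at most $L^{O(1)}$ in absolute value. For $|n-\lambda|>X^{3/5}$ this follows from \eqref{eq:far}. For the other $n$ it follows from Lemma \ref{lem:background}, the terms $r(n)n/(n^2+1)$ being negligible. The difference of the two sides of \eqref{eq:spec} is continuous in $x$, and it changes sign between $x=-M^{-1/2}$ and $x=M^{-1/2}$. This produces a new eigenvalue $\lambda$.

For this eigenvalue, \eqref{eq:balance} and Lemma \ref{lem:background} give
\[
\frac{r(n_i)}{(n_i-\lambda)^2}=(t_i+o(1))M,\qquad\sum_{n\ne n_0,\dots,n_{k+1}}\frac{r(n)}{(n-\lambda)^2}\le L^{O(1)}=o(M).
\]
By \eqref{eq:green}, the circle $|\xi|^2=n_i$ carries mass $t_i+o(1)$. By (ii), $r(n_i)\to\infty$, and $n_i$ has $O(\ell^{1.1})$ prime factors. By (i), its lattice points therefore lie within an angle $O(\ell^{-0.9})$ of the orbit of $e^{i\theta_i}$. Since $\mu_{n_i}$ is $\Sym$-invariant, it converges to $\delta^{\rm sym}_{\theta_i}$. This proves Theorem \ref{thm:cluster}.\qed

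\begin{rem}\label{rem:KLR}
In \cite{KLR}, strong coupling is defined by truncating the series to $|n-\lambda|\le\lambda^{1/2}$. The resulting function $F$ is $O(\log\lambda)$ by \eqref{eq:far}, but it has small jumps where $\lambda\pm\lambda^{1/2}$ is an integer. Both theorems hold for this $F$ as well. Indeed, the $m$ in our progression for which $\rho\pm m^{1/2}$ is within $M^{-1/3}$ of an integer form a proportion $O(M^{-1/3})$. We may choose $m\in\cC$ outside this set, and then $F$ is continuous for $|x|\le M^{-1/2}$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The set of quantum limits is weak$^*$ closed, by a diagonal argument. The finite convex combinations of the measures $\delta^{\rm sym}_\theta$ are dense in the set of $\Sym$-invariant probability measures. So we may assume that $\mu=\sum_{i=0}^kt_i\delta^{\rm sym}_{\theta_i}$ with all $t_i>0$. After splitting one term into two equal halves, we may also assume that $k\ge1$ and $t_0=t_1$. Let $\lambda$ run through the sequence given by Theorem \ref{thm:cluster}.

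By expanding a smooth observable in a Fourier series in $x$, we reduce to the case $a(x,\xi)=e^{iw\cdot x}\phi(\xi)$, with $w\in\Z^2$ and $\phi\in C^\infty(\mathbb S^1)$. Then
\[
\langle\Op(a)g_\lambda,g_\lambda\rangle=\sum_{\xi\in\Z^2}\phi(\xi/|\xi|)\,\widehat g_\lambda(\xi)\,\widehat g_\lambda(\xi+w).
\]
The circles $|\xi|^2=n_i$ carry all but $o(1)$ of the mass. By Cauchy--Schwarz, we may therefore restrict both $\xi$ and $\xi+w$ to these circles, with an error $o(1)$.

If $w=0$, the sum is
\[
\sum_{i=0}^kt_i\int\phi\,d\mu_{n_i}+o(1)=\int\phi\,d\mu+o(1).
\]
If $w\ne0$, there are at most $2(k+1)^2$ terms, because two circles with different centres meet in at most two points. On the $i$th circle we have $|\widehat g_\lambda(\xi)|^2\le1/r(n_i)\to0$, so the sum tends to zero. Thus $dx\otimes\mu$ is a quantum limit. We observed in the introduction that every momentum quantum limit is $\Sym$-invariant, and so the classification is complete.\qed

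\end{document}
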